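\documentclass[12pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace,enumitem,natbib,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\E}{\mathbf{E}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[proposition]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example*}{Running Example}
\setlist[enumerate]{label=(\roman*)}

\title{Tournaments with Managerial Discretion\\ beyond Large Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
A manager hires a coworker and then competes with him for a share of their joint output. Xiao and Zaman (2026) find that, when performance is sufficiently noisy, the optimal head start induces her to hire the strongest candidate. We prove this at every noise level at which the tournament subgames have unique pure-strategy equilibria satisfying the second-order conditions. The result covers general convex costs and all smooth, positive, symmetric, unimodal noise densities. It fails once the tournament may require mixed strategies. The optimal head start need not be just large enough to secure the strongest hire: under normal noise with a large variance, that choice is strictly suboptimal for every cost function. For quadratic costs and log-concave noise, we determine exactly when it is optimal, characterize the optimal prize share, and show that winner-take-all is the best way to divide the prize.
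\end{abstract}

\clearpage

\begin{quote}
\emph{``If each of us hires people who are smaller than we are, we shall become a company of dwarfs.''}

\hfill ---David Ogilvy, \emph{Ogilvy on Advertising}
\end{quote}

\section{Introduction}

The employee best placed to judge job candidates is often the one who will later compete with them. A strong recruit raises the team's output, but he may also take the bonus. An incumbent who controls hiring may therefore pass over the best applicant \citep{Carmichael1988,FriebelRaith2004}. The firm can respond by favoring the incumbent when it compares the two, at the cost of weakening the recruit's incentives. Whether this cost is worth paying is a basic question for a firm that combines delegated hiring with relative pay.

\citet{XiaoZaman2026} study this question in a tournament in the style of \citet{LazearRosen1981}. A manager picks her opponent's ability, the winner receives a share of total output, and the principal chooses this share and a head start for the manager. Their main result (Proposition~1) has two parts. First, the optimal head start induces the strongest hire. Second, under a further condition, it is just large enough to do so. For uniform noise and quadratic costs, they also find the optimal share and show that the loser should receive nothing.

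Their general analysis assumes that the variance of the noise is sufficiently large. This assumption plays two roles. It ensures that the tournament has a unique pure-strategy equilibrium satisfying the second-order conditions, a property we call \emph{regularity}. It also signs the comparative statics and makes the manager's payoff single-peaked in the ability of her hire. The second role is restrictive. The estimates hold for a fixed range of head starts as the variance grows, and in that limit the manager hires the strongest candidate at every head start in the range. Sabotage arises only with moderate noise or with handicaps that grow with the noise.

We show that regularity alone is enough. If the candidate pool is wide, as Xiao and Zaman also assume, then a single head start induces the strongest hire and strictly outperforms every equilibrium with sabotage (Proposition~\ref{prop:main}). We need neither a lower bound on the variance, nor log-concavity of the noise, nor a single-peaked hiring problem. Regularity cannot simply be dropped. If mixed strategies are allowed, there are economies with normal noise in which sabotage is strictly more profitable than any outcome with the strongest hire (Proposition~\ref{prop:mixed}).

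The second part of their result is less robust. Under normal noise with a large variance, the principal strictly prefers a head start that is more than enough, whatever the cost function. With quadratic costs, the just-enough head start is optimal if and only if the standard deviation is \emph{at most} an explicit threshold (Proposition~\ref{prop:enough}). We also characterize the optimal prize share for quadratic costs and general noise (Proposition~\ref{prop:alpha}), and we extend the optimality of winner-take-all to general noise and a broad class of costs (Proposition~\ref{prop:share}).

Biased contests with a fixed set of players are studied by \citet{DrugovRyvkin2017} and \citet{FuWu2020}, and prizes that are shares of output by \citet{GershkovLiSchweinzer2009}. The model, its first-order conditions, the bound on efforts, and the derivative formulas that we use come from \citet{XiaoZaman2026}. Our contribution is a global argument, which uses the second-order conditions of some subgames to restrict behavior in others. The comparison of sharing rules draws on two known ideas: ranking noise by its density at each quantile \citep{DrugovRyvkin2020}, and awarding prizes by likelihood ratios \citep{Kirkegaard2023}. In our counterexample, a weak hire serves as a performance standard, an instrument analyzed by \citet{DrugovRyvkinZhang2024}.

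\section{The Model}

\subsection{Setup}

A principal commits to a payout ratio $\alpha\in(0,1)$ and a head start $h\in\mathbb R$. A manager of known ability $\theta_m\in(0,\bar\theta]$ then hires an agent of ability $\theta_n\in\Theta=[\underline\theta,\bar\theta]$, where $0\le\underline\theta\le\theta_m$. Knowing both abilities, the two simultaneously choose efforts $e_i\ge0$ at cost $c(e_i)/\theta_i$. A hire of ability zero exerts no effort. The function $c$ is twice continuously differentiable, with $c(0)=c'(0)=0$, $c''>0$, and $\lim_{e\to\infty}c'(e)>2\bar\theta$. We write $\psi=(c')^{-1}$.

Agent $i$ produces $y_i=e_i+\varepsilon_i$. The prize $\alpha(y_m+y_n)$ goes to the manager if $y_m+h\ge y_n$ and to the new hire otherwise. The shocks satisfy $\E[\varepsilon_m+\varepsilon_n\mid\varepsilon_n-\varepsilon_m]=0$. Their difference has distribution $G$, whose density $g$ is positive, continuously differentiable, symmetric, and unimodal.\footnote{Positivity keeps winning probabilities interior at all head starts. It excludes uniform noise, which \citet{XiaoZaman2026} treat separately for quadratic costs.} Define the manager's expected \emph{lead} and expected output by
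\[
x=e_m-e_n+h,\qquad S=e_m+e_n .
\]
The principal earns $(1-\alpha)S$, and the agents earn
\[
u_m=\alpha G(x)S-\frac{c(e_m)}{\theta_m},\qquad u_n=\alpha[1-G(x)]S-\frac{c(e_n)}{\theta_n}.
\]
Except in Proposition~\ref{prop:mixed}, we consider subgame-perfect equilibria in pure strategies. A manager who is indifferent among candidates follows the principal's recommendation. An equilibrium features \emph{sabotage} if $\theta_n<\bar\theta$.

\subsection{Tournament Stage}

Let $\bar e>0$ solve $c(\bar e)=2\bar\theta\bar e$, and let $\kappa=\min_{[0,\bar e]}c''$. Equilibrium efforts are below $\bar e$. Indeed, the agent with the higher effort $e$ earns at most $2\alpha e-c(e)/\bar\theta$, while zero effort earns at least zero. The marginal return to effort is positive at zero, so equilibrium efforts satisfy
\begin{equation}\label{foc}
c'(e_m)=\alpha\theta_m[G(x)+Sg(x)],\qquad c'(e_n)=\alpha\theta_n[1-G(x)+Sg(x)].
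\end{equation}

\begin{definition*}
The tournament is \emph{regular} at $\alpha$ if, for every $(h,\theta_n)\in\mathbb R\times[0,\bar\theta]$, the subgame has a unique pure-strategy equilibrium, and $\partial^2u_i/\partial e_i^2<0$ there for each agent of positive ability.
\end{definition*}

The definition includes the limiting type $\theta_n=0$ so that it does not depend on $\underline\theta$. It does not require concave payoffs. The following condition is sufficient, although our main result does not rely on it.

\begin{lemma}\label{lem:regular}
The tournament is regular at $\alpha$ if $\alpha\bar\theta\bigl(2g(0)+\sqrt{2\sup|g'|}\bigr)<\kappa$.
\end{lemma}

\begin{example*}[Normal--Quadratic]
Let $G\sim\mathcal N(0,\sigma^2)$ and $c(e)=e^2/2$. By Lemma~\ref{lem:regular}, the tournament is regular whenever $\sigma\ge1.5\,\alpha\bar\theta$.
\end{example*}

An extra unit of effort by the new hire changes the manager's payoff by $\alpha D$, where
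\[
D=G(x)-Sg(x).
\]
We call $D$ the \emph{hiring incentive}. Its first term reflects the larger prize and its second the smaller chance of winning.

\begin{lemma}\label{lem:stage}
In a regular tournament, the equilibrium of every subgame has the following properties.
\begin{enumerate}
\item The new hire's effort is strictly increasing in $\theta_n$, and $du_m/d\theta_n$ has the sign of $D$.
\item $c''(e_m)>\alpha\theta_m g(x)$.
\item If $x\ge0$, then $D$ is strictly increasing in $h$.
\end{enumerate}
\end{lemma}

Proofs are in the appendices. Part (ii) takes the place of the large-variance estimates. It does not follow from the second-order condition in the subgame at hand, which is weak where $g$ falls steeply. We derive it from another subgame, with a smaller head start, in which both agents exert the same efforts.

\subsection{Hiring Stage}

By Lemma~\ref{lem:stage}, hiring the strongest candidate requires $D\ge0$. Sabotage requires $D\le0$, with equality unless $\theta_n=\underline\theta$. These conditions are not sufficient, because the manager's payoff need not be single-peaked. To compare distant hiring choices, we use the benchmark
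\begin{equation}\label{T}
T(x)=\psi(\alpha\bar\theta)+\psi\bigl(2\alpha\theta_mG(x)\bigr).
\end{equation}
This is the output that \eqref{foc} implies when $\theta_n=\bar\theta$ and $D=0$. It is strictly increasing in the lead.

\begin{lemma}\label{lem:bench}
Suppose the tournament is regular, and consider a subgame $(h,\theta_n)$ with equilibrium lead $x$.
\begin{enumerate}
\item If $D=0$, then $S\le T(x)$, with equality if and only if $\theta_n=\bar\theta$.
\item If $\theta_n=0$, then $S<T(x)$.
\item Suppose $D\le0$. If the subgame $(h,\bar\theta)$ has a nonnegative lead and a nonnegative hiring incentive, then its output is at least $T(x)$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) bound output under sabotage. Part (iii) covers the case in which the manager's choice jumps to the strongest candidate. He may then supply less than $\psi(\alpha\bar\theta)$, but the manager's additional effort makes up the difference.

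\section{Optimal Head Start}

For a given payout ratio, the principal maximizes expected output.

\begin{proposition}\label{prop:main}
Suppose the tournament is regular at $\alpha$. There exist $h^\circ\in\mathbb R$ and $\theta^\circ>0$ such that, for every $\underline\theta\le\theta^\circ$:
\begin{enumerate}
\item hiring $\bar\theta$ is optimal for the manager at $h^\circ$;
\item the resulting output strictly exceeds that of every equilibrium with sabotage, at every head start.
\end{enumerate}
Hence every optimal head start induces the manager to hire the strongest candidate.
\end{proposition}

The same conclusion holds if the principal is confined to any set of head starts containing $h^\circ$. The proof looks at the largest lead that can arise under sabotage. It shows that the principal can obtain the strongest hire with an output no smaller than the benchmark at that lead.

\begin{remark}
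A wide pool is needed. In the running example, let $\theta_m=\underline\theta$ and $\sigma=1.55\,\alpha\theta_m$. As $\bar\theta\downarrow\theta_m$, output at lead $x$ converges uniformly to $\alpha\theta_m/[1-2\alpha\theta_mg(x)]$. This function has a strict peak at $x=0$, where $D<0$ because $\alpha\theta_mg(0)>1/4$. In a narrow pool, therefore, $h=0$ induces the weakest hire and outperforms every equilibrium with $D\ge0$.
\end{remark}

One might hope to remove regularity as well by allowing mixed strategies. The next result shows that this is impossible.

\begin{proposition}\label{prop:mixed}
Fix $\alpha\in(0,1)$, let $\theta_m=\bar\theta=1$, and allow mixed strategies. There exist a cost function and a normal distribution $G$ such that, for all sufficiently small $\underline\theta>0$:
\begin{enumerate}
\item at every head start, every equilibrium of the subgame with the strongest hire has expected output at most $2/3$;
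\item at $h=-0.9$, subgame-perfect equilibria exist, and all have expected output at least $0.85$.
\end{enumerate}
\end{proposition}

In this example, effort costs are almost linear. Equal rivals can outbid each other cheaply, so neither sustains a high expected effort. A handicap against a weak rival instead sets a target that the manager must reach to be paid.

We now return to regular tournaments and ask how large the head start should be. For this we assume that
\begin{equation}\label{C}
c'(e)/e\text{ is nondecreasing}\qquad\text{or}\qquad \kappa>2\alpha\bar\theta g(0).
\end{equation}
The first alternative covers quadratic costs, and all convex marginal costs, at any noise level. The second covers every cost function under the condition of Lemma~\ref{lem:regular}.

Let $R=G/g$, and note that $R(x)\to\infty$ as $x\to\infty$. Let $\bar x$ be the largest solution of $R(x)=T(x)$, and define
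\[
\bar h=\bar x+\psi(\alpha\bar\theta)-\psi\bigl(2\alpha\theta_mG(\bar x)\bigr).
\]
If there is no solution, set $\bar x=\bar h=-\infty$.

\begin{proposition}\label{prop:reduce}
Suppose the tournament is regular at $\alpha$ and \eqref{C} holds.
\begin{enumerate}
\item With the strongest hire, the lead is a strictly increasing function of $h$ with range $\mathbb R$. Write $\Sigma(x)$ for the output at lead $x$.
\item At every $h\ge\bar h$, the strongest candidate is the manager's unique optimal hire.
\item If $\underline\theta$ is sufficiently small, every $h<\bar h$ is strictly worse than $\bar h$, and the supremum of equilibrium output is
\begin{equation}\label{Y}
Y(\alpha)\equiv\sup_{x\ge\bar x}\Sigma(x)=\sup_{x\in\mathbb R}\min\{\Sigma(x),T(x)\}.
\end{equation}
\end{enumerate}
\end{proposition}

Delegation thus amounts to a floor on the head start. The floor $\bar h$ is the largest head start at which the hiring incentive vanishes at $\bar\theta$. It is our counterpart of the just-enough head start of \citet{XiaoZaman2026}. By part (ii), any larger head start is more than enough. The next result determines when the floor binds. Let $\lambda=(\bar\theta-\theta_m)/(\bar\theta+\theta_m)$, and let $\Phi$ and $\phi$ be the standard normal distribution and density.

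\begin{proposition}\label{prop:enough}
Suppose the tournament is regular at $\alpha$ and $\underline\theta$ is sufficiently small given the other parameters.
\begin{enumerate}
\item Let $G\sim\mathcal N(0,\sigma^2)$. For any cost function and all sufficiently large $\sigma$, the floor $\bar h$ is finite and strictly suboptimal.
\item Let $c(e)=e^2/2$, let $g$ be log-concave, and let $\bar h$ be finite. Then $\bar h$ is optimal if and only if
\begin{equation}\label{test}
G(\bar x)g'(\bar x)/g(\bar x)^2\le\lambda .
\end{equation}
If \eqref{test} fails, the principal does as well as if she chose the hire herself.
\item In the normal--quadratic case, $\bar h$ is optimal if and only if
\[
\sigma\le\sigma_0\equiv\alpha\bigl[\bar\theta+2\theta_m\Phi(z_0)\bigr]\frac{\phi(z_0)}{\Phi(z_0)},
\]
where $z_0\le0$ is the unique solution of $-z\Phi(z)/\phi(z)=\lambda$.
\end{enumerate}
\end{proposition}

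Part (i) shows that a large variance does not ensure the additional condition in Proposition~1 of \citet{XiaoZaman2026}. As $\sigma$ grows, $g'/g$ vanishes on bounded sets. But $\bar x$ moves into the left tail, and $Sg'/g$ evaluated at $\bar h$ tends to one. Near the floor, a larger head start then encourages the manager and barely discourages the new hire.

\begin{example*}[Normal--Quadratic]
If $\theta_m=\bar\theta$, then $\sigma_0=\sqrt{8/\pi}\,\alpha\bar\theta\approx1.60\,\alpha\bar\theta$. Both regimes therefore occur in the range $\sigma\ge1.5\,\alpha\bar\theta$.
\end{example*}

\begin{remark}
The loss from stopping at $\bar h$ can be large. Let $\theta_m=\bar\theta$ and let normal noise grow. Output tends to $\psi(\alpha\bar\theta)$ at $\bar h$ and to $2\psi(\alpha\bar\theta/2)$ at $h=0$. For $c'(e)=\epsilon(\exp(e)-1)$, the ratio of these limits tends to $1/2$ as $\epsilon\to0$.
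\end{remark}

\section{Optimal Payout Ratio}

Let $c(e)=e^2/2$, and keep the noise distribution general. Adding the equations in \eqref{foc} gives
\begin{equation}\label{Sigma}
\Sigma(x;\alpha)=\frac{\alpha[\bar\theta-(\bar\theta-\theta_m)G(x)]}{1-\alpha(\bar\theta+\theta_m)g(x)},\qquad T(x;\alpha)=\alpha[\bar\theta+2\theta_mG(x)].
\end{equation}
If we treat the lead as the principal's choice variable, the payout ratio has a closed form:
\[
\alpha(x)=\min\left\{\frac{1}{1+\sqrt{1-(\bar\theta+\theta_m)g(x)}},\ \frac{R(x)}{\bar\theta+2\theta_mG(x)}\right\}.
\]
The first term is the best ratio at lead $x$ when the principal controls hiring. The second is the highest ratio at which the hiring incentive is nonnegative.

\begin{proposition}\label{prop:alpha}
Suppose $c(e)=e^2/2$, the tournament is regular at every $\alpha\in(0,1)$, and $\underline\theta\le\bar\theta[1-2\theta_mg(0)]$. The supremum of profit over all contracts $(\alpha,h)$ is
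\[
\Pi^*=\sup_{x\in\mathbb R}\,[1-\alpha(x)]\,\Sigma(x;\alpha(x)).
\]
If $x^*$ attains it, then the following contract is optimal and induces the strongest hire:
\[
\alpha^*=\alpha(x^*),\qquad h^*=x^*+S^*-2\alpha^*\theta_m[G(x^*)+S^*g(x^*)],\qquad\text{where }S^*=\Sigma(x^*;\alpha^*).
\]
\end{proposition}

\begin{corollary}\label{cor}
Under these assumptions, every optimal payout ratio is at least $1/2$. Moreover, $\Pi^*$ is nondecreasing in $\theta_m$ and nonincreasing in the scale of the noise.
\end{corollary}

Appendix~\ref{app:share} lets the principal divide the payout in other ways. Under regularity and \eqref{C}, giving the loser a share is strictly suboptimal. If $g$ is also log-concave, no admissible rule based on the difference in outputs improves on winner-take-all with a head start.

\section{Conclusion}

With a wide candidate pool, the principal should eliminate hiring sabotage in every regular tournament. Large noise is one way to obtain regularity, and it is not otherwise needed for this conclusion. Noise does affect the size of the optimal head start. In the normal--quadratic case, the hiring problem determines the head start when performance is measured precisely, while effort incentives determine it when performance is noisy.

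Without regularity, sabotage can benefit the principal. Our example uses nearly linear costs and a given payout ratio. We do not know whether the same can happen with quadratic costs and a wide pool, or when the payout ratio is also chosen optimally.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\section{Proofs}

\subsection{Preliminaries}

In the appendices, we divide the agents' payoffs by $\alpha$ and write $a=e_m$, $b=e_n$, $\theta=\theta_n$, $C=c/(\alpha\theta_m)$, and $b^*=\psi(\alpha\bar\theta)$. Unless shown otherwise, $G$ and $g$ are evaluated at $x$. Equations \eqref{foc} become
\begin{equation}\label{foc2}
C'(a)=G+Sg=2G-D,\qquad c'(b)=\alpha\theta(1-D),
\end{equation}
where $1-D>0$. In this subsection the tournament is regular. A \emph{point} is a pair $(h,\theta)\in\mathbb R\times[0,\bar\theta]$ together with its equilibrium. Since $|x-h|\le\bar e$, we have $a\to0$ as $h\to-\infty$ and $D\to1$ as $h\to\infty$, uniformly in $\theta$. Define
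\begin{gather*}
A=C''(a),\qquad w=Sg'(x),\qquad Q=A(g-w)-2g^2,\\
\mu=A-2g-w,\qquad \nu=c''(b)-\alpha\theta(2g-w),\qquad \Delta=\mu\nu+\alpha\theta w^2 .
\end{gather*}
Regularity gives $\mu,\nu>0$, and hence $\Delta>0$.

\begin{lemma}\label{lem:cont}
The equilibrium is continuously differentiable in $(h,\theta)$. If a continuous path of solutions $(h,\theta,a,b)$ of \eqref{foc2}, with $\theta\in[0,\bar\theta]$, contains one equilibrium, then it consists of equilibria.
\end{lemma}

\begin{proof}
Equilibria are unique and bounded, and limits of equilibria are equilibria. (As $\theta\to0$, \eqref{foc2} gives $b\to0$.) So the equilibrium is continuous. The Jacobian determinant of \eqref{foc2} in $(a,b)$ is $\Delta>0$. By the implicit function theorem, the equilibrium is continuously differentiable and is locally the only solution of \eqref{foc2}. The equilibria on a path therefore form an open and closed subset of its parameter interval.
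\end{proof}

Differentiating \eqref{foc2} gives
\[
\mu\,da+w\,db=(g+w)\,dh,\qquad -\alpha\theta w\,da+\nu\,db=-\alpha\theta(g-w)\,dh+\alpha(1-D)\,d\theta,
\]
and the definition of $D$ gives
\begin{equation}\label{dD}
dD=-w\,da-(2g-w)\,db+(g-w)\,dh .
\end{equation}
With subscripts denoting derivatives in the coordinates $(h,\theta)$, it follows that
\begin{gather}
a_\theta=-\frac{\alpha(1-D)w}{\Delta},\qquad b_\theta=\frac{\alpha(1-D)\mu}{\Delta},\qquad x_\theta=-\frac{\alpha(1-D)(A-2g)}{\Delta},\label{dtheta}\\
a_h=\frac{c''(b)(g+w)-2\alpha\theta g^2}{\Delta},\qquad b_h=-\frac{\alpha\theta Q}{\Delta},\qquad D_h=\frac{c''(b)Q}{\Delta}.\label{dh}
\end{gather}
Since $b_\theta>0$, we can also index points by $(h,b)$, where $0\le b\le\bar b(h)\equiv b(h,\bar\theta)$. Let $V(h,b)$ be the manager's payoff in these coordinates. The envelope theorem gives $\partial V/\partial b=D$. When $h$ varies \emph{at fixed $b$},
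\begin{equation}\label{fixedb}
\frac{da}{dh}=\frac{g+w}{\mu},\qquad \frac{dx}{dh}=\frac{A-g}{\mu},\qquad \frac{dD}{dh}=\frac{Q}{\mu}.
\end{equation}

\begin{lemma}\label{lem:sign}
For each $\theta$, the set $\{h:x(h,\theta)\ge0\}$ is a half-line unbounded above. For $\theta'<\theta$, the inequality $x(h,\theta)\ge0$ implies $x(h,\theta')\ge0$, and $x(h,\theta)\le0$ implies $x(h,\theta')>x(h,\theta)$.
\end{lemma}

\begin{proof}
At $x=0$ we have $w=0$, so $x_h=1+g/\mu+\alpha\theta g/\nu>0$. This gives the first claim. If $x\le0$, then $w\ge0$, so $A>2g$ and $x_\theta<0$. Thus, once the lead is nonpositive, it is strictly decreasing in $\theta$. This gives the other two claims.
\end{proof}

\begin{lemma}\label{lem:part}
For each $x\in\mathbb R$, there is $\eta(x)>0$ such that all $a,b\ge0$ with $C(a)\le G(x)(a+b)$ satisfy $a+b\le T(x)-\eta(x)+2b$.
\end{lemma}

\begin{proof}
Let $p=G(x)$ and $v=\psi(2\alpha\theta_mp)$, so that $C'(v)=2p$ and $T(x)=v+b^*$. Set $\eta=C(v)/p-(v-b^*)$. If $v\le b^*$, then $\eta>0$ because $C(v)>0$. If $v>b^*$, then $\eta>0$ because $C'\ge\bar\theta/\theta_m\ge1$ on $[b^*,v]$. By convexity, $p(a+b)\ge C(v)+2p(a-v)$, which rearranges to the claim.
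\end{proof}

\subsection{Proof of Lemma~\ref{lem:regular}}

\begin{proof}
Let $k=\alpha\bar\theta/\kappa$, $\hat S=k/[1-2kg(0)]$, and $\hat e=\min\{\hat S,\bar e\}$. Each agent's normalized marginal cost at $e\le\bar e$ is at least $e/k$. Adding the first-order conditions gives $S/k\le1+2Sg(0)$, so every equilibrium lies in $[0,\hat e]^2$. A best response $e$ to an effort in $[0,\hat e]$ is below $\bar e$ and satisfies $e/k\le1+(e+\hat S)g(0)$. Hence it also lies in $[0,\hat e]$.

On this square, the hypothesis gives $2g+S|g'|\le2g(0)+2\hat S\sup|g'|<1/k$. Each payoff thus has a negative second derivative in own effort, and a pure-strategy equilibrium exists. Uniqueness is immediate if $\theta=0$. If $\theta>0$, the game is strategically zero-sum in the sense of \citet{MoulinVial1978}: the manager maximizes and the new hire minimizes
\[
G(a-b+h)(a+b)-C(a)-b+c(b)/(\alpha\theta).
\]
On the square, this function is strictly concave in $a$ and strictly convex in $b$, so its saddle point is unique.
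\end{proof}

\subsection{Proof of Lemma~\ref{lem:stage}}

\begin{proof}
(i) This follows from $b_\theta>0$ and $\partial V/\partial b=D$.

(ii) We must show that $A>g$. At any point with $A\le g$, the condition $\mu>0$ forces $g+w<0$. Hence $x>0$ and $h\ge-\bar e$. The set of such points is closed. If it is nonempty, choose one with the smallest head start, and mark its variables with subscript $1$. Then $A>g$ whenever $h<h_1$, and $A_1=g(x_1)$ by continuity.

Lower $h$ from $h_1$ while holding $b=b_1$. This is feasible at first. For $\theta_1<\bar\theta$, feasibility follows from continuity. For $\theta_1=\bar\theta$, it follows from $\bar b'(h_1)<0$, which holds because $A_1=g(x_1)<-w_1$ gives $Q_1>0$. By \eqref{fixedb}, $a$ initially rises above $a_1$. Let $(h_2,h_1)$ be the maximal interval on which $b_1\le\bar b(h)$ and $a>a_1$. Its left endpoint is finite because $a\to0$ as $h\to-\infty$. Mark the variables at $(h_2,b_1)$ with subscript $2$.

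Since $A>g$ on this interval, \eqref{fixedb} gives $x_2<x_1$. Together with $a_2\ge a_1$, this yields $D_2=2G(x_2)-C'(a_2)<D_1$. Now $\theta_2(1-D_2)=\theta_1(1-D_1)$ implies $\theta_2<\bar\theta$, so $b_1<\bar b(h_2)$. By maximality, $a_2=a_1$, and $da/dh\ge0$ at $h_2$. Thus $g(x_2)+w_2\ge0$, and the second-order condition gives
\[
A_1=A_2>2g(x_2)+w_2\ge g(x_2).
\]
The two points have the same efforts, so $G(x_2)+S_1g(x_2)=G(x_1)+S_1g(x_1)$. Hence $g(x_2)>g(x_1)=A_1$, a contradiction.

(iii) Let $x\ge0$, so that $w\le0$. If $|w|\ge g$, then (ii) gives $A(g+|w|)>2g^2$. If $|w|<g$, then $\mu>0$ gives $A(g+|w|)>(2g-|w|)(g+|w|)\ge2g^2$. Therefore
\begin{equation}\label{Q}
Q>0\quad\text{whenever }x\ge0,
\end{equation}
and the claim follows from \eqref{dh}.
\end{proof}

By (ii) and \eqref{fixedb}, the lead is strictly increasing in $h$ at any fixed $b$, and in particular along $\theta=0$.

\subsection{Proof of Lemma~\ref{lem:bench}}

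\begin{proof}
(i) If $D=0$, then \eqref{foc2} gives $S=\psi(2\alpha\theta_mG)+\psi(\alpha\theta)$.

(ii) The manager's payoff is nonnegative. Apply Lemma~\ref{lem:part} with $b=0$.

(iii) Fix $h$, and call the given type $\theta_0$ and its lead $x_0$. By Lemma~\ref{lem:sign}, $x\ge0$ for all types, so $w\le0$ and $a_\theta\ge0$. Let $\theta_1\ge\theta_0$ be the largest type with $D=0$. Then $D\ge0$ on $[\theta_1,\bar\theta]$. On this interval, define
\[
\tilde b(\theta)=\psi\bigl(\alpha\bar\theta[1-D(h,\theta)]\bigr)\ge b(h,\theta).
\]
This is the effort that the strongest candidate would supply at the marginal return faced by type $\theta$. We claim that
\begin{equation}\label{curv}
c''(\tilde b)\ge\alpha\bar\theta|w|.
\end{equation}

For $\theta=\bar\theta$, the claim follows from $\nu>0$. For $\theta<\bar\theta$, hold the lead $x$ fixed, raise the manager's effort $\hat a$ from $a$, and set
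\[
s=\frac{C'(\hat a)-G}{g},\qquad \hat b=s-\hat a,\qquad \hat\theta=\frac{c'(\hat b)}{\alpha(1-G+sg)}.
\]
With head start $x-\hat a+\hat b$, this is a path of solutions of \eqref{foc2} that starts at the given point and has $s\ge S$. As long as $\hat b\in[b,\tilde b]$, we have $\hat\theta\in[0,\bar\theta]$. The path then consists of equilibria by Lemma~\ref{lem:cont}, and $d\hat b/d\hat a=C''(\hat a)/g-1>0$ by Lemma~\ref{lem:stage}(ii). Because equilibrium efforts are bounded, $\hat b$ must reach $\tilde b$. At that point $\hat\theta(1-G+sg)=\bar\theta(1-G+Sg)$, and the new hire's second-order condition gives
\[
c''(\tilde b)>\alpha\hat\theta s|g'|=\alpha\bar\theta|g'|\,\frac{s(1-G+Sg)}{1-G+sg}\ge\alpha\bar\theta S|g'|.
\]
This proves \eqref{curv}.

By \eqref{dD}, $D_\theta=|w|a_\theta-(2g+|w|)b_\theta\le|w|a_\theta$. Hence $\tilde b_\theta=-\alpha\bar\theta D_\theta/c''(\tilde b)\ge-a_\theta$, so $a+\tilde b$ is nondecreasing on $[\theta_1,\bar\theta]$. Comparing the endpoints,
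\[
S(h,\bar\theta)\ge a(h,\theta_1)+b^*\ge a(h,\theta_0)+b^*\ge T(x_0).
\]
The last step uses $C'(a)=2G-D\ge2G$ at $\theta_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

If $D>0$ at every point, sabotage never occurs and any $h^\circ$ works. Assume therefore that $D\le0$ at some point. Since $D\to1$ as $h\to\infty$, the set $\mathcal Z$ of points with $D=0$ is nonempty.

\begin{lemma}\label{lem:Z}
The set $\mathcal Z$ has the following properties.
\begin{enumerate}
\item For each point with $\theta=0$ and $D\le0$, some point of $\mathcal Z$ has $\theta=0$ and a weakly larger lead.
\item The lead attains its maximum $\hat x$ over $\mathcal Z$ at a point $(\hat h,\bar\theta)$.
\item On $\mathcal Z\cap\{x\ge0\}$, the effort $b$ is a strictly increasing function of $x$, and no point other than $(\hat h,\bar\theta)$ has $\theta=\bar\theta$.
\item If $\hat x\le0$, then $\bar\theta$ is the manager's best hire from $[0,\bar\theta]$ at $\hat h$.
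\end{enumerate}
\end{lemma}

\begin{proof}
(i) Raise $h$ along $\theta=0$ until $D=0$.

(ii) Define $a_Z(x)=\psi(2\alpha\theta_mG(x))$ and $b_Z(x)=R(x)-a_Z(x)$. Every point of $\mathcal Z$ has these efforts. Conversely, if $0\le b_Z(x)\le b^*$, these efforts solve \eqref{foc2} with $D=0$ for the type $c'(b_Z)/\alpha\in[0,\bar\theta]$ and the head start $x-a_Z+b_Z$.

The maximum $\hat x$ exists because $\mathcal Z$ is closed, $h$ is bounded above on $\mathcal Z$, and $|x-h|\le\bar e$. If $0<b_Z(\hat x)<b^*$, Lemma~\ref{lem:cont} produces points of $\mathcal Z$ with larger leads, which is impossible.

Suppose $b_Z(\hat x)=0$, so that the maximizer has $\theta=0$. Along $\theta=0$, all larger head starts give $x>\hat x$. They therefore give $D\ne0$, and thus $D>0$ and $a<a_Z(x)$. For such a point close to the maximizer, Lemma~\ref{lem:stage}(ii) and continuity show that
\[
\hat a\longmapsto\frac{C'(\hat a)-G(x)}{g(x)}-\hat a
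\]
is strictly increasing on $[a,a_Z(x)]$. It equals $0$ at $a$ and $b_Z(x)$ at $a_Z(x)$. So $0<b_Z(x)<b^*$ for $x$ slightly above $\hat x$, and Lemma~\ref{lem:cont} again gives a contradiction. Hence $b_Z(\hat x)=b^*$, which means that $\theta=\bar\theta$.

(iii) If the set is nonempty, then $\hat x\ge0$. By Lemmas~\ref{lem:sign} and \ref{lem:stage}(iii), $D(\cdot,\bar\theta)$ has at most one zero with $x\ge0$, so that zero is $\hat h$. At any point of $\mathcal Z\cap\{x\ge0\}$, \eqref{Q} gives
\[
b_Z'(x)=1-\frac wg-\frac{2g}{A}=\frac{Q}{Ag}>0 .
\]
Start from such a point and raise $x$. By Lemma~\ref{lem:cont}, we remain in $\mathcal Z$, with $b_Z'>0$, until $b_Z$ reaches $b^*$. This must happen because $b_Z\to\infty$, and it can happen only at $\hat x$. Thus $b_Z$ is strictly increasing between the starting lead and $\hat x$.

(iv) By Lemma~\ref{lem:sign}, $x(\hat h,\theta)>\hat x$ for all $\theta<\bar\theta$. So $D(\hat h,\cdot)$ has no zero on $[0,\bar\theta)$. By (i), it is positive at $\theta=0$, and hence on all of $[0,\bar\theta)$.
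\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Call a type \emph{best} at $h$ if it maximizes the manager's payoff over $[0,\bar\theta]$. Let $\mathcal O$ be the closed set of points at which $\theta$ is best and $D\le0$. Every best type below $\bar\theta$ gives a point of $\mathcal O$, and every point of $\mathcal O$ has $D=0$ or $\theta=0$.

\medskip\noindent\textbf{Step 1.} We find $h^\circ$ at which $\bar\theta$ is best and
\begin{equation}\label{dom}
S^\circ\equiv S(h^\circ,\bar\theta)\ge T(x)\quad\text{at every point of }\mathcal O.
\end{equation}

\emph{Case 1: $\bar\theta$ is best at $\hat h$.} Take $h^\circ=\hat h$. Then $S^\circ=T(\hat x)$, and \eqref{dom} follows from Lemma~\ref{lem:Z}(i)--(ii).

\emph{Case 2: $\bar\theta$ is not best at $\hat h$.} By Lemma~\ref{lem:Z}, $\hat x>0$, and no point of $\mathcal O$ with $x\ge0$ has $\theta=\bar\theta$. By Lemmas~\ref{lem:sign} and \ref{lem:stage}(iii), at every $h\ge\hat h$, all types have $x\ge0$ and $D(h,\bar\theta)\ge0$. In particular, $\mathcal O$ contains a point with $x\ge0$. As in Lemma~\ref{lem:Z}(ii), the lead attains a maximum $x_1\ge0$ over $\mathcal O$. Let it do so at $(h_1,\theta_1)$, where the new hire exerts $b_1<\bar b(h_1)$.

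Let $h^\circ$ be the smallest $h\ge\max\{h_1,\hat h\}$ at which $\bar\theta$ is best. It exists because $D>0$ for all types when $h$ is large. By Lemma~\ref{lem:bench}(iii), it suffices to find a type with $D\le0$ and $x\ge x_1$ at $h^\circ$. If $h^\circ=h_1$, the type $\theta_1$ works. Otherwise, $h^\circ>\max\{h_1,\hat h\}$.

Consider any $h>h_1$ such that $\bar b\ge b_1$ on $[h_1,h]$. The lead is nonnegative on the rectangle $[h_1,h]\times[0,b_1]$ in the coordinates $(h,b)$. Indeed, it is nonnegative at $h_1$ by Lemma~\ref{lem:sign}, and it increases in $h$ at fixed $b$. By \eqref{fixedb} and \eqref{Q}, $\partial V/\partial b$ is strictly increasing in $h$ on this rectangle. Therefore
\begin{equation}\label{id}
V(h,b_1)-V(h,b)>V(h_1,b_1)-V(h_1,b)\ge0\qquad\text{for all }b\in[0,b_1).
\end{equation}
Suppose $\bar b$ first fell to $b_1$ at some $h\in(h_1,h^\circ)$. By \eqref{id}, $\bar\theta$ would be best there, with $x\ge0$ and $D\ge0$. Lemma~\ref{lem:stage}(iii) would then give $h\ge\hat h$, contrary to the definition of $h^\circ$. So \eqref{id} holds throughout $(h_1,h^\circ)$.

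Just below $h^\circ$, every best type thus gives a point of $\mathcal O$ with $b\ge b_1$. Taking a limit, we obtain a point of $\mathcal O$ at $h^\circ$ with effort $b_0\ge b_1$ and lead $x_0\ge0$. If $b_0=0$, then $b_1=0$, and $x_0\ge x_1$ because the lead increases along $\theta=0$. If $b_0>0$, this point is in $\mathcal Z$. Some point of $\mathcal Z$ has effort $b_1$ and a lead of at least $x_1$: take $(h_1,\theta_1)$ if $b_1>0$, and use Lemma~\ref{lem:Z}(i) if $b_1=0$. Lemma~\ref{lem:Z}(iii) now gives $x_0\ge x_1$. This proves \eqref{dom}.

\medskip\noindent\textbf{Step 2.} Since $\bar\theta$ is best at $h^\circ$, part (i) holds for every pool. Suppose that part (ii) fails for every $\theta^\circ>0$. Then there are lower bounds $\underline\theta_k\to0$, possibly equal to zero, and corresponding equilibria $(h_k,\theta_k)$ with sabotage and output $S_k\ge S^\circ$. Each has $D_k\le0$. Along a subsequence, either $\theta_k=\underline\theta_k$ for all $k$, or $D_k=0$ for all $k$.

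Suppose first that $\theta_k=\underline\theta_k$. Then $b_k\to0$ and $\liminf a_k\ge S^\circ>0$, so $h_k$ is bounded below. It is bounded above because $D_k\le0$. Any limit is a point of $\mathcal O$ with $\theta=0$ and $S\ge S^\circ\ge T(x)$. This contradicts Lemma~\ref{lem:bench}(ii).

Suppose instead that $D_k=0$. Then $S^\circ\le S_k<T(x_k)\le T(\hat x)$ by Lemma~\ref{lem:bench}(i). This is impossible in Case~1. In Case~2, it implies $0\le x_1<x_k\le\hat x$, so a subsequence converges to a point of $\mathcal O\cap\mathcal Z$ with $x\ge0$ and $S\ge S^\circ$. That point has $\theta<\bar\theta$, so $S<T(x)\le S^\circ$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mixed}}

\begin{proof}
For small $\delta>0$, let $G\sim\mathcal N(0,\delta^2)$ and $c=\alpha C$, where
\[
C(e)=(1-\delta)\bigl(\sqrt{e^2+\delta^4}-\delta^2\bigr)+\delta e^2 .
\]
This cost function satisfies the assumptions of the model, and $\pi(e)\equiv e-C(e)$ satisfies
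\begin{equation}\label{pi}
\delta e(1-e)\le\pi(e)\le\delta e(1-e)+\delta^2 .
\end{equation}
In any equilibrium of any subgame, the two payoffs are nonnegative. Their sum is at most $\E\pi(a)+\E\pi(b)$, with equality if $\theta=1$. By \eqref{pi}, each payoff is $O(\delta)$, and $\E(a-\frac12)^2+\E(b-\frac12)^2\le\frac12+2\delta$. For small $\delta$, the first and second moments of both efforts are therefore at most $2$. All error terms below are uniform over head starts and equilibria.

(i) Let $\theta=1$ and $H=|h|$. Let $X$ be the effort of the agent favored by the head start (either agent if $h=0$), and let $W$ be the effort of the other, the underdog. Set $k=\delta^{-1/3}$. An agent who exerts $e$ against a random effort $Z$ earns
\[
\pi(e)+\E Z-\E[(e+Z)\mathbf 1_{\text{lose}}].
\]
Let the favored agent deviate to $e=2k$, or the underdog to $e=H+2k$. The deviator loses only if $Z$ or the absolute noise exceeds $k$. By the moment bounds, the last term is $O(e/k^2)$. Since the deviation is unprofitable,
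\[
\E Z\le\delta e^2+O(\delta)+O(e/k^2).
\]
The favored agent's deviation gives $\E W=O(\delta^{1/3})$. If $\delta H^2\le3/5$, the underdog's deviation gives $\E X\le3/5+O(\delta^{1/6})$.

Now let $\delta H^2>3/5$. Against the effort $1/2$, no effort $e$ earns the underdog more than $2\delta^2$. Indeed, for small $\delta$, an effort $e\le H-1$ earns at most
\[
\Phi(-1/\delta)(e+\tfrac12)-(1-\delta)e+\delta^2\le2\delta^2,
\]
and an effort $e>H-1$ earns at most $\frac12+\pi(e)\le\frac12-\delta(H-1)(H-2)+\delta^2<0$. By deviating to $1/2$, the favored agent therefore earns at least $\pi(\frac12)+\E\pi(W)-2\delta^2$. That agent's equilibrium payoff is at most $\E\pi(X)+\E\pi(W)$. Hence $\E\pi(X)\ge\pi(\frac12)-2\delta^2$, and \eqref{pi} gives $\E(X-\frac12)^2\le3\delta$.

In both cases, $\E X+\E W\le3/5+o(1)$. This proves (i) for small $\delta$.

(ii) Fix a small $\delta$ and let $h=-0.9$. Because $\E a\le2$, every effort used by type $\underline\theta$ satisfies $C(b)/(b+2)\le\underline\theta$. The left side is strictly increasing, so $b\le0.01$ when $\underline\theta$ is small. By hiring this type and exerting $0.95$, the manager secures at least
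\[
\pi(0.95)-0.95\,\Phi(-0.04/\delta)>0.04\,\delta .
\]
Against any hire, an effort $a\le0.85$ wins with probability at most $\Phi(-0.05/\delta)$, whatever his effort. It thus earns at most $3\Phi(-0.05/\delta)<0.04\,\delta$. So $a>0.85$ almost surely on every equilibrium path.

For existence, restrict efforts to $[0,L]$, where $C(e)>e+2$ for all $e\ge L$. A game with compact metric action sets and continuous payoffs has a mixed equilibrium \citep{Glicksberg1952}. The moment bounds hold in the restricted game, so efforts above $L$ are unprofitable, and its equilibria are equilibria of the original subgame. The set of pairs consisting of a type in $[\underline\theta,1]$ and such an equilibrium is compact under weak convergence. Choose a pair that maximizes the manager's payoff, and any equilibrium after each other hire. This is a subgame-perfect equilibrium.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduce}}

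\begin{proof}
Cap $\psi$ at $\bar e$, setting $\psi(y)=\bar e$ for $y\ge c'(\bar e)$. Since $c'(\bar e)>2\bar\theta$ and equilibrium efforts are below $\bar e$, this changes neither $T$ nor the equilibrium conditions. Define
\[
\Psi_x(s)=\psi\bigl(\alpha\theta_m[G+sg]\bigr)+\psi\bigl(\alpha\bar\theta[1-G+sg]\bigr).
\]
Under the first alternative in \eqref{C}, $\psi(y)/y$ is nonincreasing, so $\Psi_x(s)/s$ is strictly decreasing. Under the second, $\psi$ is Lipschitz with constant $1/\kappa$, so $\Psi_x(s)-s$ is strictly decreasing. In either case, $\Psi_x$ has at most one fixed point.

(i) The function $x(\cdot,\bar\theta)$ is continuous and has range $\mathbb R$. Output at lead $x$ is the fixed point $\Sigma(x)$ of $\Psi_x$. The lead therefore determines both efforts through \eqref{foc}, and hence determines $h$. So $x(\cdot,\bar\theta)$ is injective, and thus strictly increasing. For $s>0$, we also have
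\begin{equation}\label{cross}
\operatorname{sign}[\Psi_x(s)-s]=\operatorname{sign}[\Sigma(x)-s].
\end{equation}

(ii) Since $\Psi_x(R(x))=T(x)$, \eqref{cross} shows that $R-\Sigma$ and $R-T$ have the same sign. In particular, if $\bar x$ is finite, then $(\bar h,\bar\theta)$ has lead $\bar x$ and $D=0$. Every point has $S\le\Psi_x(S)$, so $S\le\Sigma(x)$. Because $D=g\cdot(R-S)$, we get $D\ge0$ at all points with $x\ge\bar x$, strictly if $x>\bar x$.

At such a point with $\theta>0$, we also have $A>2g$. This is immediate under the second alternative in \eqref{C}. Under the first, $aA\ge C'(a)=G+Sg\ge2Sg>2ag$. Thus $x_\theta<0$ wherever $x\ge\bar x$ and $\theta>0$. If $h\ge\bar h$, then $x(h,\bar\theta)\ge\bar x$. It follows that every $\theta<\bar\theta$ has $x>\bar x$ and $D>0$.

(iii) Whenever $\Sigma(x)\le R(x)$, we have $\Sigma(x)=\Psi_x(\Sigma(x))\le\Psi_x(R(x))=T(x)$. So $\min\{\Sigma,T\}=\Sigma$ for $x\ge\bar x$, while $T(x)<T(\bar x)=\Sigma(\bar x)$ for $x<\bar x$. This proves the equality in \eqref{Y}.

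If $\bar h=-\infty$, nothing more is needed. Otherwise, the proof of (ii) shows that $\bar h=\hat h$ and that Case~1 in the proof of Proposition~\ref{prop:main} applies. So $\bar h$ strictly outperforms every equilibrium with sabotage. An equilibrium with $h<\bar h$ and the strongest hire has $D\ge0$, so its output is at most $T(x)<T(\bar x)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:enough}}

\begin{proof}
For normal noise, let $M(z)=\Phi(z)/\phi(z)=\int_0^\infty\exp(zu-u^2/2)\,du$ and $\chi(z)=-zM(z)$. Then $R(x)=\sigma M(x/\sigma)$ and $Gg'/g^2=\chi(x/\sigma)$. The function $M$ increases from $0$ to $\infty$, so $\bar x$ is finite. For $z<0$,
\[
\chi(z)=\int_0^\infty\exp\Bigl(-v-\frac{v^2}{2z^2}\Bigr)dv .
\]
Hence $\chi$ decreases strictly from $1$ to $0$ on $(-\infty,0]$, and it is negative on $(0,\infty)$. In particular, $z_0$ is well defined, and $\chi(z)\le\lambda$ if and only if $z\ge z_0$.

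(i) For large $\sigma$, condition \eqref{C} holds. Since $\sigma M(\bar x/\sigma)=T(\bar x)\le2\bar e$, we have $\bar x/\sigma\to-\infty$ as $\sigma\to\infty$. At $(\bar h,\bar\theta)$, we have $S=R$, so $w/g=\chi(\bar x/\sigma)\to1$. By \eqref{dh},
\[
S_h=\frac g\Delta\Bigl[c''(b)\Bigl(1+\frac wg\Bigr)-\alpha\bar\theta A\Bigl(1-\frac wg\Bigr)\Bigr].
\]
Here $c''(b)\ge\kappa$, and $A$ is bounded independently of $\sigma$. So $S_h>0$ for large $\sigma$. By Proposition~\ref{prop:reduce}(ii), a slightly larger head start keeps the strongest hire, and it raises output.

(ii) Let $\bar S=\Sigma(\bar x)=R(\bar x)$. By Proposition~\ref{prop:reduce} and \eqref{Sigma}, $\bar h$ is optimal if and only if
\[
f(p)\equiv\alpha\bigl[\bar\theta-(\bar\theta-\theta_m)p+(\bar\theta+\theta_m)\bar S\,g(G^{-1}(p))\bigr]-\bar S\le0\quad\text{for all }p\ge G(\bar x).
\]
Indeed, $f(G(x))$ has the sign of $\Sigma(x)-\bar S$. The function $f$ vanishes at $G(\bar x)$. It is concave, because the derivative of $g\circ G^{-1}$ is $(g'/g)\circ G^{-1}$. The displayed condition is thus equivalent to $f'(G(\bar x))\le0$, which is \eqref{test}. If \eqref{test} fails, concavity gives $\Sigma(x)<\bar S$ for $x<\bar x$. Then $Y(\alpha)=\sup_{\mathbb R}\Sigma$, which bounds output in every subgame.

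(iii) By (ii), $\bar h$ is optimal if and only if $\bar x\ge\sigma z_0$. The inequality $\sigma\le\sigma_0$ says that $R(\sigma z_0)\le T(\sigma z_0)$, which implies $\bar x\ge\sigma z_0$. Suppose instead that $\sigma>\sigma_0$, so that $R>\Sigma$ at $\sigma z_0$. By \eqref{Sigma}, $\Sigma'$ has the sign of $\Sigma g'/g-\lambda$. At any zero of $R-\Sigma$ above $\sigma z_0$, we would thus have $\Sigma'\le0<1-\chi=R'$. This is impossible at the first such zero, so $\bar x<\sigma z_0$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:alpha} and Corollary}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
By Proposition~\ref{prop:reduce}(ii) and Lemma~\ref{lem:rule} below, the supremum of output is $Y(\alpha)$ for every $\alpha$ under the stated bound on $\underline\theta$. The set $\{x:R(x)\ge T(x;\alpha)\}$ contains all $x\ge\bar x$, and $\Sigma\le T$ on it. By \eqref{Y}, $Y(\alpha)$ is the supremum of $\Sigma$ over this set. The principal therefore maximizes $(1-\alpha)\Sigma(x;\alpha)$ over $(x,\alpha)$ subject to
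\[
\alpha\le R(x)/[\bar\theta+2\theta_mG(x)].
\]

Fix $x$ and let $q=(\bar\theta+\theta_m)g(x)$. Since $\Sigma>0$ for all $\alpha<1$, we have $q\le1$. The objective is proportional to $\alpha(1-\alpha)/(1-q\alpha)$, whose derivative has the sign of $1-2\alpha+q\alpha^2$. It is single-peaked, with peak at $1/(1+\sqrt{1-q})$. So the constrained optimum is $\alpha(x)$. This is below one even if $q=1$, because the constraint then requires $\alpha\le(\bar\theta+\theta_m)G/(\bar\theta+2\theta_mG)<1$.

If $x^*$ attains the supremum, then $x^*\ge\bar x$ at $\alpha^*$. Otherwise, $\Sigma(x^*)\le T(x^*)<\Sigma(\bar x)$. The head start giving lead $x^*$ is $x^*+S^*-2a=h^*$, and it induces the strongest hire by Proposition~\ref{prop:reduce}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix the winning probability $G(x)$ in \eqref{Sigma}. Both $\Sigma/\alpha$ and $T/\alpha$ are nondecreasing in $\alpha$ and $\theta_m$, and nonincreasing in the scale of the noise. By \eqref{Y}, so is $Y(\alpha)/\alpha$. Profit equals $\alpha(1-\alpha)\cdot Y(\alpha)/\alpha$, which is therefore strictly increasing on $(0,1/2]$ and has the stated monotonicity in the parameters.
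\end{proof}

\section{General Prize Sharing Rules}\label{app:share}

\subsection{Setup and Results}

Let $\alpha$ be the total share of output paid to the agents. A \emph{sharing rule} is a measurable function $\varphi:\mathbb R\to[0,1]$. The manager receives the fraction $\varphi(y_m-y_n)$ of the payout, and the new hire receives the rest. Her expected fraction is $P(a-b)$, where $P(z)=\int\varphi(z+u)g(u)\,du$. Payoffs are as before, with $P(a-b)$ in place of $G(x)$.

A rule is \emph{admissible} if $P$ is twice continuously differentiable, $0<P<1$, and each subgame with $\theta\in\Theta$ has a unique pure-strategy equilibrium, at which the strict second-order conditions hold. A tournament with head start $h$ that gives the loser a fraction $(1-\gamma)/2$ of the payout, where $\gamma\in[0,1]$, has
\begin{equation}\label{loser}
P(z)=\tfrac12+\gamma\bigl[G(z+h)-\tfrac12\bigr].
\end{equation}
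For uniform noise and quadratic costs, \citet[Proposition B.1]{XiaoZaman2026} show that $\gamma=1$ is optimal within this family.

\begin{proposition}\label{prop:share}
Suppose the winner-take-all tournament is regular at $\alpha$, condition \eqref{C} holds, and $\underline\theta$ is sufficiently small.
\begin{enumerate}
\item Every admissible tournament \eqref{loser} with $\gamma<1$ yields output strictly below $Y(\alpha)$.
\item If $g$ is log-concave, no admissible sharing rule yields output above $Y(\alpha)$.
\end{enumerate}
\end{proposition}

\subsection{Proofs for Appendix~\ref{app:share}}

\begin{lemma}\label{lem:rule}
Suppose the winner-take-all tournament is regular at $\alpha$ and \eqref{C} holds. There is $\theta^\circ>0$ such that, for $\underline\theta\le\theta^\circ$, every admissible rule with
\begin{equation}\label{slope}
P'(z)\le g\bigl(G^{-1}(P(z))\bigr)\quad\text{for all }z
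\end{equation}
yields output at most $Y(\alpha)$. The inequality is strict if \eqref{slope} is strict. For quadratic costs, one can take $\theta^\circ=\bar\theta[1-2\alpha\theta_mg(0)]$.
\end{lemma}

Winner-take-all tournaments satisfy \eqref{slope} with equality, so the lemma applies to them too.

\begin{proof}
Take an equilibrium under the rule, and define $x=G^{-1}(P)$ and $D=P-SP'$ at its efforts. The first-order conditions are
\[
C'(a)=\max\{0,P+SP'\},\qquad c'(b)=\alpha\theta\max\{0,1-P+SP'\}.
\]
Efforts are again below $\bar e$. By \eqref{slope}, $S\le\Psi_x(S)$, so \eqref{cross} gives $S\le\Sigma(x)$. Both inequalities are strict if \eqref{slope} is strict. This settles the case $x\ge\bar x$.

Let $x<\bar x$. If $D\ge0$, the first-order conditions give $S\le T(x)<T(\bar x)\le Y(\alpha)$. If $D<0$, then $P'>0$ and both marginal returns are positive. The derivation of \eqref{dtheta} then applies with $P$ in place of $G$, and it shows that the manager gains from a slightly weaker hire. Hence $\theta=\underline\theta$. Both payoffs are nonnegative, so
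\[
c(b)\le2\underline\theta\bar e,\qquad C(a)\le G(\bar x)(a+b).
\]
Choose $\theta^\circ$ so that the first inequality forces $2b<\eta(\bar x)$. This choice does not depend on the rule. Lemma~\ref{lem:part} then gives $S<T(\bar x)$.

For quadratic costs, the last case has a direct bound. Since $P<SP'\le Sg(0)$ and $\underline\theta\le\theta_m$,
\[
S=\alpha\bigl[\underline\theta+(\theta_m-\underline\theta)P+(\theta_m+\underline\theta)SP'\bigr]\le\alpha\underline\theta+2\alpha\theta_mg(0)S .
\]
Regularity at lead zero gives $2\alpha\theta_mg(0)<1$. The stated bound on $\underline\theta$ thus yields $S\le\alpha\bar\theta<T(\bar x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:share}]
(i) In \eqref{loser}, $P(z)$ lies between $1/2$ and $G(z+h)$. By unimodality, $g(G^{-1}(P(z)))\ge g(z+h)>\gamma g(z+h)=P'(z)$. So \eqref{slope} holds strictly.

(ii) We use the argument of \citet{NeymanPearson1933}. Fix $z$ and $\epsilon>0$, and let $x=G^{-1}(P(z))$. By log-concavity, $\ell(u)=g(u-\epsilon)/g(u)$ is nondecreasing. Therefore
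\[
0\le\int\bigl[\mathbf 1_{\{u\ge-x\}}-\varphi(z+u)\bigr]\bigl[\ell(u)-\ell(-x)\bigr]g(u)\,du=G(x+\epsilon)-P(z+\epsilon).
\]
Since $G(x)=P(z)$, dividing by $\epsilon$ and letting $\epsilon\to0$ gives \eqref{slope}. Both parts now follow from Lemma~\ref{lem:rule}.
\end{proof}

\singlespacing
\end{document}
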